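\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
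\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\Af}{\mathsf{A}}
\newcommand{\af}{\mathsf{a}}
\newcommand{\cf}{\mathsf{c}}
\newcommand{\dual}[1]{{}^{\star}#1}

\begin{document}

\title{Polarisation sets of Green operators beyond normally hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polarisation sets of the Green operators of a normally hyperbolic equation were computed by Fewster. We consider every Green-hyperbolic operator whose solutions, and those of its dual, are singular only on the light cone or on another strictly hyperbolic cone. Nothing is assumed about its order, its principal symbol or its lower order terms. We prove that the advanced-minus-retarded operator is a classical Fourier integral operator, and determine the wavefront sets of all three Green kernels. Their polarisation sets are line bundles over a dense open subset of the wavefront set, and an example shows that this can fail elsewhere. For systems of real principal type there is an explicit formula at every point. We also answer a question of Fewster by giving a stratified polarisation set that detects the three propagating modes of the Proca field.
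\end{abstract}

\section{Introduction}

Green-hyperbolic operators~\cite{Baer} are the standard source of linear quantum field theories on curved spacetimes. They are defined by the existence of advanced and retarded Green operators, with no condition on any symbol, and include the Dirac and Proca operators as well as the normally hyperbolic ones. The Hadamard condition on states depends on the singularities of the Green operators. One therefore needs their wavefront sets and, for fields with several components, the finer polarisation sets of Dencker~\cite{Dencker}. Fewster~\cite{FewPol} found these for normally hyperbolic operators. Our purpose is to remove the assumption of normal hyperbolicity.

Throughout, $(M,g)$ is a globally hyperbolic spacetime of dimension $n\ge2$, and $T$ is a differential operator with smooth coefficients acting on half-densities with values in a complex vector bundle $B$. Retarded $(+)$ and advanced $(-)$ Green operators for $T$ are maps $E_T^\pm$ on test sections with $TE_T^\pm f=f=E_T^\pm Tf$ and $\supp E_T^\pm f\subset J^\pm(\supp f)$. The operator is \emph{Green-hyperbolic} if both $T$ and its formal dual $\dual T$ have such maps. We put $E_T=E_T^--E_T^+$ and identify operators with their kernels.

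By a \emph{simple cone} we mean the zero set $\Cc\subset\dot T^*M=T^*M\setminus0$ of a smooth real function $q$ that is, on each fibre, a homogeneous polynomial of degree $r\ge1$, strictly hyperbolic with respect to every timelike covector. The main example is the light cone $\Nc$, with $q=-g^{-1}(k,k)$; systems with several distinct propagation speeds give others. Write $(x,k)\sim(x',k')$ if the two points lie on one bicharacteristic strip of $q$ in $\Cc$, and set
\begin{equation}
\Rc=\{(x,k;x',-k'):(x,k)\sim(x',k')\},\qquad
\Rc^\pm=\{(x,k;x',-k')\in\Rc:x\in J^\pm(x')\}.
\end{equation}
A subscript $\Wc\subset\Cc$ on these sets will restrict $(x,k)$ to $\Wc$.

Theorem~1.1 of~\cite{FewPol} states that, for normally hyperbolic $P$ and $\Cc=\Nc$, one has $\WF(E_P)=\Rc$ and $\WF(E_P^\pm)=\Rc^\pm\cup\WF(\id)$, and that over each point of these sets the polarisation set is spanned by parallel transport for the Weitzenb\"ock connection of $P$. Other equations are reached in~\cite{FewPol,FewHad} by writing $E_T=AE_PA'$, and $\WF(E_T)=\Rc$ then follows if a certain product of principal symbols vanishes nowhere on $\Rc$.

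We make a single assumption. Call $T$ \emph{confined to $\Cc$} if every distributional solution of $Tu=0$ or of $\dual Tu=0$ has its wavefront set in $\Cc$. This holds if $\Char T\subset\Cc$, whatever the multiplicities and the Jordan structure of the principal symbol. It also holds if $\WF(E_T)\subset\Cc\times\Cc$ (Lemma~\ref{lem:confined}), so it is necessary for any conclusion of the form $\WF(E_T)\subset\Rc$. With $\Cc=\Nc$ it covers the $\Nc^\pm$-decomposable operators of~\cite{FewHad}, among them the charged and coupled Proca operators of~\cite{FewKle}.

A point $\lambda$ will be called \emph{regular of order $\mu$} for a distribution $u$ if, microlocally near $\lambda$, $u$ is a classical Lagrangian distribution of order $\mu$ whose principal symbol is nonzero at $\lambda$. That symbol is the \emph{leading symbol} of $u$ at $\lambda$. Our main result is the following.

\begin{thm}\label{thm:main}
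Let $T$ be Green-hyperbolic and confined to a simple cone $\Cc$. Then:
\begin{enumerate}[a)]
\item $E_T$ is a classical Lagrangian distribution associated with $\Rc$. Microlocally away from $\Rc\cap\WF(\id)$, the kernels $E_T^\pm$ are classical Lagrangian distributions associated with $\Rc^\pm$ or $\WF(\id)$.
\item There is a union $\Wc=-\Wc$ of connected components of $\Cc$, empty only if $E_T=0$, such that
\begin{equation}
\WF(E_T)=\Rc_\Wc,\qquad \WF(E_T^\pm)=\Rc_\Wc^\pm\cup\WF(\id).
\end{equation}
\item Let $u$ be any of $E_T^\pm$, $E_T$. The regular points of $u$ are open and dense in $\WF(u)$, and over each of them $\WF_\pol(u)$ is the line spanned by the leading symbol. If the point has order $\mu$, the $H^s$ polarisation set there is the same line for $s\ge-\mu-n/2$ and is trivial for smaller $s$.
\end{enumerate}
\end{thm}

For the light cone no choice of $\Wc$ remains.

\begin{cor}\label{cor:light}
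Let $M$ be connected, $n\ge3$ and $\Cc=\Nc$. If $T$ is Green-hyperbolic, $E_T\ne0$ and $\WF(E_T)\subset\Nc\times\Nc$, then $\WF(E_T)=\Rc$ and $\WF(E_T^\pm)=\Rc^\pm\cup\WF(\id)$.
\end{cor}

In particular, the nonvanishing hypothesis in Corollary~1.2 of~\cite{FewPol} can be dropped whenever $AE_PA'$ is nonzero and is the advanced-minus-retarded operator of a Green-hyperbolic equation. The corollary also bears on Hadamard states. An $\Nc^+$-Hadamard two-point function in the sense of~\cite{FewHad} agrees microlocally with a nonzero multiple of $E_T$ on $\Nc^+\times\Nc^-$. Its wavefront set is therefore the whole of that half of $\Rc$, and Theorem~\ref{thm:main}(c) describes its polarisation.

The polarisation set need not be a line at points that are not regular (section~\ref{sec:example}). It is a line everywhere for Dencker's systems of real principal type. Suppose that $T$ has principal symbol $p$, that $\Char T=\Cc$, and that $\tilde p=qp^{-1}$ extends smoothly across $\Cc$. For $\rho=(x,k)\sim\rho'=(x',k')$, define $\Pi_\rho^{\rho'}:B_{x'}\to B_x$ by solving Dencker's transport equation along the bicharacteristic,
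\begin{equation}\label{eq:transport}
X_q\Pi+\tfrac12\{\tilde p,p\}\Pi+\ii\tilde p\,p^\sub\Pi=0,\qquad \Pi_{\rho'}^{\rho'}=\tilde p(\rho').
\end{equation}
Here $X_q=\{q,\cdot\}$ and $p^\sub$ is the subprincipal symbol. For $\rho\notin\Cc$ we also put $\Pi_\rho^\rho=\tilde p(\rho)$.

\begin{thm}\label{thm:rpt}
Let $T$ be Green-hyperbolic and of real principal type in this sense, and let $E^\#$ be any of $E_T^\pm$, $E_T$. Then $\Wc=\Cc$, and over every $(x,k;x',-k')\in\WF(E^\#)$ the fibre of $\WF_\pol(E^\#)$ is $\CC\Pi_\rho^{\rho'}$. More generally, if $A$ and $A'$ are pseudodifferential operators with principal symbols $a$ and $a'$, the fibre of $\WF_\pol(AE^\#A')$ at such a point is
\begin{equation}\label{eq:sandwich}
\CC\,a(\rho)\,\Pi_\rho^{\rho'}a'(\rho')
\end{equation}
whenever this product is nonzero.
\end{thm}

For normally hyperbolic operators, $\tilde p=\id$ and \eqref{eq:transport} is parallel transport for the Weitzenb\"ock connection~\cite[section~4.2]{FewPol}. Theorem~\ref{thm:rpt} thus contains Theorem~1.1 of~\cite{FewPol}. It also sharpens Corollary~1.2 there from wavefront sets to polarisation sets, and extends it to $E_T^\pm$.

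The main difficulty is Theorem~\ref{thm:main}(a). Green-hyperbolicity supplies only estimates that lose derivatives, and the algebraic structure of the system may jump on a closed nowhere dense set. We first derive a Levi condition on a dense open set, in a form that extends everywhere by continuity. Instead of solving transport equations across the exceptional set, we then approximate the true evolution by Laurent polynomials in the wavelength. Potential theory turns this approximation into an asymptotic expansion.

Section~\ref{sec:background} collects background material, and section~\ref{sec:evolution} contains the analysis just described. The results above are proved in section~\ref{sec:proofs}. Section~\ref{sec:Proca} treats the Proca field and answers the question, raised in the conclusion of~\cite{FewPol}, of whether a stratified polarisation set can identify its physical degrees of freedom. Section~\ref{sec:conclusion} records what remains open, and appendix~\ref{appx} proves the approximation lemma.

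We end with some remarks on earlier work. For scalar operators with characteristics of constant multiplicity, Flaschka and Strang~\cite{FlaStr} showed that the Levi condition is necessary for well-posedness, and Chazarain~\cite{Chazarain} used it to construct a Fourier integral parametrix. Levi conditions for systems have been studied under rank or analyticity assumptions, notably in~\cite{Kajitani,Matsumoto,DAgTag,TagVai}. Our reduction to a companion system on a dense open set is in the spirit of Matsumoto's normal form~\cite{Matsumoto}, and the use of growing asymptotic solutions to contradict well-posedness goes back to Lax and Mizohata~\cite{Mizohata}. We have not found in the literature the passage from well-posedness to the Fourier integral property for general systems with smooth coefficients. The proof of Theorem~\ref{thm:rpt} uses the classical reduction to a scalar operator~\cite{DuiHor,Dencker}, which is applied to propagators on bundles in~\cite{IslStr}. Polarisation sets for the Dirac field were studied in~\cite{Kratzert,Hollands}, and $H^s$ polarisation sets are due to G\'erard~\cite{Gerard}.

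\section{Background on Green operators and polarisation sets}\label{sec:background}

\paragraph{General conventions}
We write $M=\RR\times\Sigma$, where $\dd t$ is timelike and the level sets $\Sigma_t$ are Cauchy surfaces~\cite{BerSan}. Points and covectors are $x=(t,y)$ and $k=(\tau,\xi)$. Half-densities are identified with functions by means of $g$, and $B$ with a bundle pulled back from $\Sigma$. Pseudodifferential operators are classical and properly supported. The sign $\equiv$ denotes equality up to a term that is microlocally smooth in the region under discussion. We write $(\rho,\rho')\in\WF'(u)$ for $(x,k;x',-k')\in\WF(u)$.

\paragraph{Simple cones}
The cone $\Cc=-\Cc$ contains no timelike covector. It is the disjoint union of sheets $\Cc_j=\{\tau=\omega_j(t,y,\xi),\ \xi\ne0\}$, $1\le j\le r$, where the $\omega_j$ are real, smooth, everywhere distinct and positively homogeneous of degree one. Strict hyperbolicity says that no timelike covector annihilates $\partial_kq$ on $\Cc$. Bicharacteristics therefore project to causal curves, and cross each $\Sigma_t$ once and transversally. In particular, $\Rc$ is a closed conic Lagrangian submanifold.

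\paragraph{Green operators}
By~\cite[sections 3 and 4]{Baer}, the operators $E_T^\pm$ are unique and continuous, and $\dual{E_T^\pm}=E^\mp_{\dual T}$. They extend to inverses of $T$ on distributions with past/future compact support, with the same support bounds. From now on $E=E_T$ and $E^\pm=E_T^\pm$.

\begin{lemma}\label{lem:confined}
If $\WF(E)\subset\Cc\times\Cc$, then $T$ is confined to $\Cc$. If $T$ is confined to $\Cc$ and $A$ is a pseudodifferential operator with microsupport disjoint from $\Cc$, then $EA$ has a smooth kernel.
\end{lemma}
\begin{proof}
Let $\chi(t)$ rise from $0$ to $1$ in a bounded interval. A solution of $Tu=0$ obeys $u=\chi u+(1-\chi)u=-E[T,\chi]u$. On any relatively compact open set it therefore equals $Ef$ for some compactly supported distribution $f$, and the hypothesis gives $\WF(Ef)\subset\Cc$. The same applies to $\dual T$. For the second statement, $\dual A\,E_{\dual T}$ maps compactly supported distributions to smooth sections. By the closed graph theorem it does so continuously on each Sobolev space, so its kernel is smooth.
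\end{proof}

\paragraph{Lagrangian distributions}
We use the calculus of~\cite[chapter 25]{Hormander}. The class $I^\mu_\cl$ consists of Lagrangian distributions of order $\mu$ on a manifold $X$ with classical (one-step polyhomogeneous) amplitudes. When no order is specified it need only be locally finite. A pseudodifferential operator adds its order to $\mu$ and multiplies the principal symbol by its own. Transversal compositions of classical Fourier integral operators are classical. An element of $I^\mu_\cl$ is locally in $H^s$ for $s<-\mu-\frac14\dim X$, and fails to be in $H^{-\mu-\frac14\dim X}$ at each point where its principal symbol is nonzero.

\paragraph{Polarisation sets}
For a distributional section $u$ on $X$ and $\lambda\in\dot T^*X$, the fibre $\WF_\pol(u)|_\lambda$ is the intersection of the spaces $\ker\sigma(A)(\lambda)$, over all scalar-valued operators $A$ of order zero such that $Au$ is smooth at $\lambda$. It is nonzero exactly when $\lambda\in\WF(u)$~\cite[Proposition 2.5]{Dencker}. Asking only that $Au$ be in $H^s$ at $\lambda$ defines the $H^s$ polarisation set, which is a subset of $\WF_\pol(u)$.

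\begin{lemma}\label{lem:line}
\begin{enumerate}[a)]
\item Suppose $u\equiv Gv$ near $\lambda\in\WF(v)$, where $v$ is scalar and $G$ is a column of pseudodifferential operators with $\sigma(G)(\lambda)\ne0$. Then $\WF_\pol(u)|_\lambda=\CC\sigma(G)(\lambda)$.
\item If $\lambda$ is regular of order $\mu$ for $u$, then $\WF_\pol(u)|_\lambda$ is spanned by the leading symbol. The $H^s$ polarisation set at $\lambda$ is this line if $s\ge-\mu-\frac14\dim X$, and is trivial otherwise.
\item The regular points of a classical Lagrangian distribution are open and dense in its wavefront set.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Number the components so that $G_1$ is elliptic at $\lambda$. The relations $u_j-G_jG_1^{-1}u_1\equiv0$ confine the fibre to the stated line. The fibre is nonzero because $\lambda\in\WF(u_1)$.

(b) Let $u_1$ be a component with nonzero principal symbol at $\lambda$. Dividing principal symbols gives a column $G_0$ of order zero with $u-G_0u_1\in I_\cl^{\mu-1}$ near $\lambda$. Repeating and summing asymptotically yields $u\equiv Gu_1$, so (a) applies. Below the threshold $u$ itself is in $H^s$. At or above it, $Au\in H^s$ forces $\sigma(A)(\lambda)$ to annihilate the leading symbol.

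(c) Openness is clear. In any conic neighbourhood of a point of the wavefront set, take the first homogeneous term of the amplitude that is not identically zero. The points where it is nonzero are regular.
\end{proof}

\section{The Cauchy evolution}\label{sec:evolution}

In this section $T$ is Green-hyperbolic, confined to $\Cc$, and of order at most $m$, where $m\ge1$.

\subsection{Definition and basic properties}

Let $\gamma_su=(u,\partial_tu,\dots,\partial_t^{m-1}u)|_{t=s}$, and let $\theta_s$ be the characteristic function of $\{t>s\}$. For smooth $u$ one has $[T,\theta_s]u=\beta_s\gamma_su$, where
\[
\beta_sa=\sum_{j<m}\delta^{(j)}(t-s)\otimes C_j(s)a
\]
and the $C_j(s)$ are differential operators on $\Sigma$. Put $S_s=-E\beta_s$. As in Lemma~\ref{lem:confined}, each smooth solution satisfies $u=S_s\gamma_su$.

Choose a pseudodifferential operator $A$ with microsupport in the timelike covectors and equal to $1$ microlocally near $\pm\dd t$. For smooth compactly supported $a$, both $(1-A)\beta_sa$ and $EA\beta_sa$ are smooth, jointly with $s$, and depend continuously on $a$. Hence the same is true of $S_sa$. By the support bounds, $S_s$ extends to all smooth $a$. The operators $U(t,s)=\gamma_tS_s$ obey
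\begin{equation}\label{eq:group}
U(t,s')U(s',s)=U(t,s),
\end{equation}
and $U(t,s)a(y)$ depends only on the values of $a$ on $J(t,y)\cap\Sigma_s$, where $J=J^+\cup J^-$. By continuity, on compact sets each $C^l$ norm of $U(t,s)a$, and of its derivatives in $t$ and $s$, is bounded by some $C^K$ norm of $a$.

The operators $e(t)=U(t,t)$ and $H(t)=\partial_sU(t,s)|_{s=t}$ do not enlarge supports, so they are differential operators on $\Sigma$ of locally bounded order. They act on a bundle of rank $N=m\operatorname{rk}B$. Set $\Df=e\partial_t+H$. Differentiating \eqref{eq:group} gives, for any smooth $w$,
\begin{equation}\label{eq:Duhamel}
\partial_s\bigl[U(t,s)w(s)\bigr]=U(t,s)(\Df w)(s),\qquad e^2=e,\qquad e\Df=\Df.
\end{equation}
If $w$ has compact support, then also
\begin{equation}\label{eq:average}
\int U(t,s)w(s)\,\dd s=-\gamma_tE\beta w,\qquad \beta w=\sum_{j<m}\partial_t^j(C_jw).
\end{equation}

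\subsection{Formal symbols}

Fix a relatively compact coordinate patch $O$ over which $B$ is trivial, and let $\Omega=O\times(\RR^{n-1}\setminus0)$. Let $\Fc$ be the algebra of formal Laurent series $a=\sum_{l\ge l_0}h^la_l(t,y,\xi)$ with coefficients in $C^\infty(\Omega)$ and product
\[
ab=\sum_\alpha\frac{(-\ii h)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha a\cdot\partial_y^\alpha b .
\]
The same notation is used on open subsets of $\Omega$. We write $\ord a\le K$ if $a_l=0$ for $l<-K$, and $\Fc_0$ for the elements of order at most zero. A sequence tends to zero if its orders tend to $-\infty$. A series whose leading coefficient vanishes nowhere is invertible. Differential operators on $\Sigma$ become elements of $\Fc$ on replacing $-\ii\partial_y$ by $\xi/h$.

Let $\Mc=e\Fc^N$, a right $\Fc$-module of columns. For $\omega\in\{0,\omega_1,\dots,\omega_r\}$ define, on $\Mc$,
\begin{equation}
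\Df_\omega a=e\,\partial_ta+Ha+\ii h^{-1}a\omega .
\end{equation}
This acts on matrices column by column. For $b\in\Fc$ one has
\begin{equation}\label{eq:Leibniz}
\Df_\omega(ab)=(\Df_\omega a)b+a\bigl(\partial_tb+\ii h^{-1}[b,\omega]\bigr),
\end{equation}
and the last bracket has order at most $\ord b$.

\begin{lemma}\label{lem:generic}
Let $a\in\Mc$ and $a^{(j)}=\Df_\omega^ja$. Every nonempty open subset of $\Omega$ contains a nonempty open set on which either $a=0$ or, for some $1\le p\le N$, the matrix $(a^{(0)},\dots,a^{(p-1)})$ has a left inverse and
\begin{equation}\label{eq:relation}
a^{(p)}=\sum_{j=1}^pa^{(p-j)}c_j,\qquad c_j\in\Fc .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that some $p$ rows of $(a^{(0)},\dots,a^{(p-1)})$ form an invertible matrix, as is vacuously true for $p=0$. Subtract from $a^{(p)}$ the combination of these columns that cancels it in those rows. If the remainder vanishes, we are done. Otherwise shrink the open set so that one entry of the remainder has a nowhere vanishing leading coefficient. Adjoining its row gives an invertible submatrix of size $p+1$. This can happen at most $N$ times.
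\end{proof}

We also need the action of $\Fc$ on oscillatory functions. Let $\phi$ be a real local solution of $\partial_t\phi=\omega(t,y,\partial_y\phi)$ with $\partial_y\phi\ne0$. The standard expansion of $\ee^{-\ii\phi/h}a(t,y,-\ii h\partial_y)\ee^{\ii\phi/h}$ defines a homomorphism
\[
a\mapsto a^\phi=\sum_{l\ge0}h^{l-\ord a}a_l^\phi .
\]
Here $a_l^\phi$ is a differential operator of order at most $l$, and $a_0^\phi$ is the leading coefficient of $a$ evaluated at $\xi=\partial_y\phi$. On differential operators this is exact conjugation, for either sign of $h$. We write $\Df^\phi=\ee^{-\ii\phi/h}\Df\ee^{\ii\phi/h}$.

Pass to coordinates $(t,z)$ in which $\partial_t-\partial_\xi\omega(t,y,\partial_y\phi)\cdot\partial_y$ becomes $\partial_t$. Let $\Dc^K$ consist of the series $\sum_{l\ge0}h^{l-K}D_l$ in which $D_l$ is a differential operator in $z$ of order at most $2l$, depending smoothly on $t$. Then $\Dc^K\Dc^{K'}\subset\Dc^{K+K'}$ and $a^\phi\in\Dc^{\ord a}$. By the eikonal equation, conjugation takes $\partial_t-\ii h^{-1}\omega$ to $\partial_t+Z$ with $Z\in\Dc^0$. Consequently, if the columns of $a$ lie in $\Mc$,
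\begin{equation}\label{eq:WKB}
\Df^\phi(a^\phi v)=(\Df_\omega a)^\phi v+a^\phi(\partial_t+Z)v .
\end{equation}

An $h$-dependent function $v$ is \emph{slow of size $\epsilon$} if $|\partial_z^\alpha v|\le C_\alpha\epsilon|h|^{-|\alpha|/4}$ for all $\alpha$. The $l$th term of an element of $\Dc^K$ multiplies the size by $O(|h|^{l/2-K})$. Thus any identity among such series holds for sufficiently long truncations, applied to slow functions, with an error whose relative size is any prescribed power of $|h|$. We use this repeatedly.

\subsection{Asymptotic solutions}

The estimates on $U$ restrict the coefficients in \eqref{eq:relation}.

\begin{lemma}\label{lem:roots}
In the situation of \eqref{eq:relation}, let $\mu>0$ be rational, with $\ord c_j\le j\mu$ for all $j$. Let $c_j^0$ be the coefficient of $h^{-j\mu}$ in $c_j$ at a point $(t_0,y_0,\xi_0)$, taken to be zero if $j\mu$ is not an integer, and put
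\[
\chi_\pm(\zeta)=\zeta^p-\sum_{j=1}^p(\pm1)^{j\mu}c_j^0\zeta^{p-j}.
\]
\begin{enumerate}[a)]
\item All roots of $\chi_+$ and $\chi_-$ are purely imaginary.
\item Let $\omega=0$. If $\mu>1$, all roots of $\chi_+$ vanish. If $\mu=1$, they are among the numbers $-\ii\omega_j(t_0,y_0,\xi_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the sign $\pm$ of $h$. Let $\ell$ be the denominator of $\mu$ and put $\varepsilon=|h|^{1/(4\ell)}$. The matrix $\af$ with columns $|h|^{j\mu}a^{(j)}$, $0\le j<p$, satisfies
\begin{equation}\label{eq:companion}
|h|^\mu\Df_\omega\af=\af\cf ,
\end{equation}
where $\cf$ is a companion matrix whose entries are power series in $\varepsilon$. Its constant term $\cf_0$, at the chosen point, has characteristic polynomial $\chi_\pm$.

Take $\phi=y\cdot\xi_0$ and $z=y$ at $t=t_0$, and rescale by $t=t_0+|h|^\mu\hat t$, $z=y_0+|h|^{1/4}\hat z$. By \eqref{eq:WKB}, $\ee^{\ii\phi/h}\af^\phi v$ is formally annihilated by $\Df$ if $(\partial_{\hat t}+\cf^\phi+|h|^\mu Z)v=0$. Taylor expansion puts this equation in the form
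\[
\Bigl(\partial_{\hat t}+\cf_0+\sum_{i\ge1}\varepsilon^iG_i\Bigr)v=0,
\]
where $G_i$ is a differential operator in $\hat z$ whose coefficients are polynomials, of degree at most $i$ in $\hat t$.

Let $\zeta$ be an eigenvalue of $\cf_0$. We seek $v=\ee^{-\zeta\hat t}\sum_i\varepsilon^iv_i$, where $v_0$ is an eigenvector multiplied by a bump function of $\hat z$. The operator $\partial_{\hat t}+\cf_0-\zeta$ has a right inverse on polynomials that raises degrees by at most $p$. There is therefore a formal solution with $v_i$ supported in $\supp v_0$ and polynomial in $\hat t$ of degree at most $(p+1)i$. On the interval $|\hat t|\le\varepsilon^{-\eta}$, where $\eta=1/(2p+2)$, one has $\varepsilon^iv_i=O(\varepsilon^{i/2})$.

Truncating all series, we obtain for each $L$ a function $w$ such that, on that interval,
\begin{equation}\label{eq:quasi}
\|\Df w\|_{C^l}\le C|\ee^{-\zeta\hat t}|\,|h|^{L-K_l},\qquad
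\|w\|_{C^l}\le C|\ee^{-\zeta\hat t}|\,|h|^{-K_l},\qquad
\|ew(t_0)\|_{C^{l_0}}\ge c|h|^{K}.
\end{equation}
The norms are spatial, and $K_l$, $K$ and $l_0$ do not depend on $L$. For the lower bound, apply a fixed truncation of the left inverse of $\af=e\af$; this recovers $v_0+o(1)$ from $ew(t_0)$. By \eqref{eq:Duhamel},
\begin{equation}\label{eq:integrated}
ew(t_0)=U(t_0,s)w(s)+\int_s^{t_0}U(t_0,s')\Df w(s')\,\dd s'.
\end{equation}

(a) If $\operatorname{Re}\zeta\ne0$, let $s$ be the endpoint of the interval at which $\ee^{-\zeta\hat t}$ is exponentially small. The right-hand side of \eqref{eq:integrated} is then $O(|h|^{L-K'})$ in $C^{l_0}$, with $K'$ independent of $L$. For large $L$ this contradicts \eqref{eq:quasi}.

(b) Take $h>0$ and write $\zeta=-\ii\tau_0$. Average \eqref{eq:integrated} against a bump function $\kappa(s)$ of unit integral, scaled to the interval. By \eqref{eq:average}, the first term becomes $-\gamma_{t_0}E\beta(\kappa w)$. Now $\kappa w$ is a plane wave of frequency $(\tau_0h^{-\mu},\xi_0h^{-1})$ multiplied by an amplitude supported near $(t_0,y_0)$. Each derivative of the amplitude costs at most $h^{-\mu+\delta}$, for some $\delta>0$.

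If the assertion fails for $\zeta$, the direction of this frequency tends to $\pm\dd t$ when $\mu>1$, or is a fixed direction outside $\Cc$ when $\mu=1$. Choose $A$ with microsupport disjoint from $\Cc$ and equal to $1$ near that direction. Then $(1-A)\beta(\kappa w)=O(h^\infty)$ in $C^\infty$. Also $EA\beta(\kappa w)=O(h^\infty)$, because $EA$ has a smooth kernel. We reach the same contradiction as in (a).
\end{proof}

\subsection{The Levi condition}

We now separate the sheets of $\Cc$. The conclusions hold on all of $\Omega$, including the points where Lemma~\ref{lem:generic} gives no information.

\begin{prop}\label{prop:Levi}
There are idempotent matrices $e_1,\dots,e_r$ with columns in $\Mc$, and a constant $K$, such that $e=\sum_je_j$ and
\begin{equation}\label{eq:Levi}
e_j\Df_{\omega_j}^le_j=\Df_{\omega_j}^le_j,\qquad \ord\Df_{\omega_j}^le_j\le K\qquad\text{for all } l\ge0 .
\end{equation}
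For real $c\ne0$, the substitution $(h,\xi)\mapsto(ch,c\xi)$ permutes the $e_j$ as $k\mapsto ck$ permutes the sheets $\Cc_j$.
\end{prop}
\begin{proof}
We use throughout that a bound on the order of a series holds on $\Omega$ if it holds on a dense open subset. Put $\Theta=h\Df_0$ and $\Theta_j=h\Df_{\omega_j}$, so that $\Theta_ja=\Theta a+\ii a\omega_j$.

First, apply Lemma~\ref{lem:generic} with $\omega=0$ to any $a\in\Mc$. If $\mu=\max_j(\ord c_j)/j$ exceeded $1$, then $\chi_+$ would have a nonzero root at some point, contrary to Lemma~\ref{lem:roots}(b). So $\ord c_j\le j$, and the $\Fc_0$-span $\Lc$ of $a,\Theta a,\dots,\Theta^{p-1}a$ is stable under $\Theta$. On $\Lc/h\Lc$, $\Theta$ acts pointwise by the matrix $\cf_0$ of \eqref{eq:companion} with $\mu=1$. Lemma~\ref{lem:roots}(b) then shows that $\mathsf Q=\Theta_1^N\cdots\Theta_r^N$ maps $\Lc$ into $h\Lc$.

It follows that $\ord\Theta^la\le\max_{i<N}\ord\Theta^ia$ on $\Omega$ for every $l$. Since $\Theta$ raises orders by a bounded amount, the set
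\[
\Mc_0=\{a\in\Mc:\ord\Theta^la\le0\text{ for all }l\ge0\}
\]
contains every element of $\Mc$ whose order is below some fixed constant. It is a complete $\Fc_0$-module, stable under $\Theta$, and the previous paragraph gives $\mathsf Q\Mc_0\subset h\Mc_0$.

Second, we construct projections. Consider the algebra of operators on $\Mc_0$ generated by $\Theta$ and right multiplication by $\Fc_0$. Let $\Ac$ be its closure in the topology in which an operator is small if it maps $\Mc_0$ into $h^l\Mc_0$ with $l$ large. Commutators of generators are $h$ times generators, so $[\Ac,\Ac]\subset h\Ac$.

Every idempotent $\pi\in\Ac$ is central. Indeed, if $b\in\pi\Ac(1-\pi)$ then $b=[\pi,b]\in h\pi\Ac(1-\pi)$, and iteration gives $b=0$. The same applies to $(1-\pi)\Ac\pi$.

Let $P_j(\zeta)$ be the Hermite interpolation polynomial that is $1$ modulo $(\zeta+\ii\omega_j)^N$ and $0$ modulo $(\zeta+\ii\omega_i)^N$ for $i\ne j$. Its coefficients are smooth because the $\omega_j$ are distinct. The operators $P_j(\Theta)$ induce complementary idempotents on $\Mc_0/h\Mc_0$. Iterating $b\mapsto3b^2-2b^3$ lifts them to idempotents $\pi_j\in\Ac$. These are central, and they are complementary because an idempotent that vanishes modulo $h$ is zero.

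Extend $\pi_j$ to $\Mc$ and put $e_j=\pi_je$. As $\pi_j$ is $\Fc$-linear, $\pi_ja=e_ja$ for $a\in\Mc$. This gives $e_j^2=e_j$, $\sum_je_j=e$ and the first formula in \eqref{eq:Levi}. Modulo $h$, the operator $\Theta_j$ is nilpotent on $\pi_j\Mc_0$ and invertible on the other summands. Hence
\begin{equation}\label{eq:characterise}
\pi_j\Mc=\{a\in\Mc:\Theta_j^la\to0\text{ as }l\to\infty\}.
\end{equation}
The substitution $(h,\xi)\mapsto(ch,c\xi)$ is an automorphism of $\Fc$ that fixes $e$ and $H$ and permutes the $h^{-1}\omega_j$. So \eqref{eq:characterise} proves the last assertion.

Third, let $a$ be a column of $e_j$, and apply Lemma~\ref{lem:generic} with $\omega=\omega_j$. Suppose that $\mu=\max_i(\ord c_i)/i>0$, and choose a point at which some $c_i^0$ is nonzero. By \eqref{eq:Leibniz} and \eqref{eq:companion},
\[
(|h|^\mu\Df_\omega)^l\af=\af\bigl(\cf_0^l+O(\varepsilon)\bigr).
\]
If $\mu\ge1$, the left-hand side tends to zero by \eqref{eq:characterise}. Since $\af$ has a left inverse, $\cf_0$ is nilpotent, which is false.

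If $\mu<1$, write $\mu=\kappa/\ell$ in lowest terms, so that $\ell\ge2$. Only multiples of $\ell$ contribute to the sum defining $\chi_\pm$. There is therefore $\zeta_0\ne0$ such that every solution of $\zeta^\ell=(\pm1)^\kappa\zeta_0$ is a root of $\chi_\pm$. For $\ell\ge3$ these solutions cannot all be purely imaginary. For $\ell=2$ we have $\kappa=1$, and the square roots of $\zeta_0$ and of $-\zeta_0$ cannot all be purely imaginary. Either way Lemma~\ref{lem:roots}(a) is contradicted.

Thus all the $c_i$ lie in $\Fc_0$. By \eqref{eq:Leibniz}, $\ord\Df_\omega^la\le\max_{i<N}\ord\Df_\omega^ia$ for every $l$, first on a dense open set and then on $\Omega$.
\end{proof}

\subsection{The evolution as a Fourier integral operator}

Let $\phi_j(t,y,\xi)$ solve $\partial_t\phi_j=\omega_j(t,y,\partial_y\phi_j)$ with $\phi_j=y\cdot\xi$ at $t=s$.

\begin{prop}\label{prop:FIO}
Every point of $M$ has a neighbourhood $O'$ such that, for each $s\in t(O')$,
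\begin{equation}\label{eq:FIO}
U(t,s)a(y)\equiv\sum_{j=1}^r\int\ee^{\ii\phi_j(t,y,\xi)}f_j(t,y,\xi)\hat a(\xi)\,\frac{\dd\xi}{(2\pi)^{n-1}}
\end{equation}
on $O'$, modulo a smoothing operator, for data supported in the surrounding chart. The $f_j$ are classical symbols of integer order, and $f_j(s,y,\xi/h)\sim e_j(s,y,\xi)$. If $e_j$ vanishes near $(s,y,\xi)$, then $f_j$ is rapidly decreasing in a conic neighbourhood of that point.
\end{prop}
\begin{proof}
Take $s=0$, $t\ge0$ and $h>0$; negative $t$ is treated in the same way. Fix $j$ and a unit covector $\xi$, and write $\phi=\phi_j$ and $\omega=\omega_j$. All estimates will be uniform in $\xi$ and in $0\le t\le t_*$. The number $t_*$ and the balls below depend only on $g$ and $q$, and can be chosen locally uniformly in $s$.

In the coordinates $(t,z)$, with $z=y$ at $t=0$, choose concentric closed balls $\BB_t$ whose radii decrease faster than the speed of light and stay bounded below for $t\le t_*$. The operator $V(t,t')=\ee^{-\ii\phi/h}U(t,t')\ee^{\ii\phi/h}$ then obeys
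\begin{equation}\label{eq:apriori}
\|V(t,t')b\|_{C^0(\BB_t)}\le Ch^{-K}\|b\|_{C^K(\BB_{t'})},\qquad 0\le t'\le t\le t_*,
\end{equation}
after increasing $K$. Let $\tilde e_j(y,\xi;h)$ be a Borel sum of $e_j(0,y,\xi)$, and set $F=V(t,0)\tilde e_j$. Then $|F|\le Ch^{-2K}$. We must show that $F$ has an asymptotic expansion in powers of $h$.

Define $Z_0=1$ and $Z_{i+1}=\partial_tZ_i+ZZ_i$, all in $\Dc^0$, and put
\[
\Af_l=\sum_{i=0}^l\binom li\bigl(\Df_\omega^{l-i}e_j\bigr)^\phi Z_i .
\]
For $b$ independent of $t$, equations \eqref{eq:WKB} and \eqref{eq:Levi} give
\begin{equation}\label{eq:Al}
\Df^\phi(\Af_lb)=\Af_{l+1}b,\qquad e^\phi\Af_l=\Af_0\Af_l=\Af_l,\qquad \Af_l\in\Dc^K .
\end{equation}
What matters is that $K$ does not depend on $l$.

Fix $L\ge1$. Let $\nu\ge2$ be an integer, put $t_i=it/\nu$, and restrict $h$ to $I_\nu=[\nu^{-36},\nu^{-16}]$. Choose a large integer $J$, and then replace $\Af_0,\dots,\Af_J$ by long truncations. These choices will depend on $L$ but not on $\nu$. For a slow $b$ of size $1$ on $\BB_{t_i}$, let
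\[
w(t')=\sum_{l<J}\frac{(t_i-t')^l}{l!}\,\Af_l(t')b,\qquad t_i\le t'\le t_{i+1}.
\]
By \eqref{eq:Al} the sum for $\Df^\phi w$ telescopes. Apart from truncation errors, it leaves $(t_i-t')^{J-1}\Af_Jb/(J-1)!$. Now use \eqref{eq:Duhamel} and \eqref{eq:apriori}. For $i<i'\le\nu$ we obtain, on $\BB_{t_{i'}}$,
\begin{equation}\label{eq:step}
V(t_{i'},t_{i+1})w(t_{i+1})-V(t_{i'},t_i)\Af_0(t_i)b=O(\nu^{-J}h^{-3K})+\text{truncation errors}=O(\nu^{-L}),
\end{equation}
provided that $J\ge L+108K$ and the truncations are long enough.

Next, approximate the coefficients of each truncated $\Af_l(t_i)$ by polynomials in $z$ of degree at most $\nu$, and call the result $\hat\Af_l(t_i)$. As the coefficients are smooth, the error can be made $O(\nu^{-\infty})$ in every $C^k(\BB_0)$. Define matrices by
\[
b_0=1,\qquad b_{i+1}=\sum_{l<J}\frac{(t_i-t_{i+1})^l}{l!}\,\hat\Af_l(t_{i+1})b_i .
\]
Each $b_i$ is a polynomial in $z$ of degree at most $\nu^2$, and a Laurent polynomial in $h$ with exponents $O(\nu)$. Let $m_i=\sup_{\BB_{t_i}}|b_i|$. Markov's inequality on a ball gives
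\[
|\partial_z^\alpha b_i|\le(C\nu^4)^{|\alpha|}m_i\quad\text{on }\BB_{t_i},
\]
so $b_i$ is slow of size $m_i$ for $h\in I_\nu$.

We may therefore apply \eqref{eq:step} with $b=b_i$. By \eqref{eq:Al}, the functions $w(t_{i+1})$, $b_{i+1}$, $\Af_0b_{i+1}$ and $e^\phi\Af_0b_{i+1}$ differ by slow terms of size $m_i$ times as high a power of $\nu^{-1}$ as we wish. Likewise, $\Af_0(0)b_0$ differs from $\tilde e_j$ by an arbitrarily high power of $h$. Summing over $i<i'$ gives
\[
\sup_{\BB_{t_{i'}}}|b_{i'}-F(t_{i'})|\le C\nu^{-L}\Bigl(1+\sum_{i<i'}m_i\Bigr).
\]
The discrete Gronwall inequality yields $m_i\le Ch^{-2K}$ for all $i\le\nu$, and hence
\[
|h^{2K}F(t)-h^{2K}b_\nu|\le C\nu^{1-L}\qquad\text{on }\BB_t,\text{ for }h\in I_\nu .
\]
Since $L$ is arbitrary, Lemma~\ref{lem:Laurent} applies to $h^{2K}F$. It gives an expansion $F\sim\sum_{l\ge-2K}h^lF_l$, uniformly in $(t,z,\xi)$.

The expansion may be differentiated. Each $C^k$ norm of $F$ in $(t,z,\xi)$ is $O(h^{-K_k})$ for some $K_k$. A suitable finite linear combination of the functions $h^{-l}F(2^{-i}h)$, $i\ge0$, approximates $F_l$ to any prescribed order in $h$, while its $C^k$ norm is $O(h^{-K_k-l})$. Interpolation shows that these combinations form a Cauchy sequence in $C^{k-1}$ along dyadic $h$. So $F_l$ is smooth, and the same interpolation, applied to the remainders, gives the expansion in $C^\infty$.

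Let $f_j$ be a classical symbol with $f_j(t,y,\xi/h)\sim F$. Since $U(t,0)=U(t,0)e(0)$ and $e=\sum_je_j$, the operator $U(t,0)$ maps $\ee^{\ii y\cdot\xi}$ to $\sum_j\ee^{\ii\phi_j}f_j+O(|\xi|^{-\infty})$ near the chosen point. Fourier inversion gives \eqref{eq:FIO}. The remaining statements follow from $F|_{t=0}\sim ee_j=e_j$ and from \eqref{eq:apriori} on smaller balls.
\end{proof}

\section{Polarisation sets of Green operators}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:light}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The starting point is the identity
\begin{equation}\label{eq:compose}
E=S_s\gamma_sE=-(E\beta_s)(\gamma_sE),
\end{equation}
valid for every $s$. Let $\Gamma_s$ be the canonical relation that follows a point of $\Cc$ along its bicharacteristic to $\Sigma_s$ and then restricts the covector to $T\Sigma_s$. Say that $(x,x')$ is \emph{good} if $E$ is a classical Lagrangian distribution associated with $\Rc$ near $(x,x')$.

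Suppose that, for all $s$ in an interval, $S_s$ near $x$ and $\gamma_sE$ near $x'$ are classical Fourier integral operators associated with $\Gamma_s$ and its inverse. We claim that $(x,x')$ is good. The composition \eqref{eq:compose} is transversal, because each sheet of $\Gamma_s$ projects submersively to $\dot T^*\Sigma$. It is a sum of classical Fourier integral operators, one for each pair of sheets, with $\WF'$ in the disjoint sets $\Cc_i\times\Cc_j$. The terms with $i=j$ are associated with $\Rc$. A point of $\WF'(E)$ with $i\ne j$ would give two bicharacteristics whose projections to $T^*\Sigma$ agree throughout an interval of times. Then $\partial_\xi\omega_i=\partial_\xi\omega_j$ on that curve, and Euler's identity gives $\omega_i=\omega_j$, which is impossible. The claim follows.

Proposition~\ref{prop:FIO} supplies the hypothesis on $S_s$ near $\Sigma_s$. Let $S'_s$ be the corresponding operator for $\dual T$. The dual of $\gamma_sE$ is $-E_{\dual T}\,\dual\gamma_s$, which maps smooth data to smooth solutions of the dual equation. It therefore equals $-S'_s(\gamma_sE_{\dual T}\,\dual\gamma_s)$, and the bracket is a differential operator by the support bounds. So the hypothesis on $\gamma_sE$ holds too, and all pairs near the diagonal are good.

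Pairs that are not causally related are good, since $E$ vanishes near them. Let $\mathcal K$ be a compact causal diamond. By compactness there is $\delta>0$ such that all pairs in $\mathcal K$ with $|t-t'|<\delta$ are good. Given a causally related pair in $\mathcal K$ with $|t-t'|<2\delta$, take $s$ near $(t+t')/2$. Only intermediate points near $J(x)\cap J(x')\cap\Sigma_s\subset\mathcal K$ contribute to \eqref{eq:compose}, and we may cut off to them. There $E\beta_s$ and $\gamma_sE$ are Fourier integral operators, being restrictions of $E$ and its derivatives to a hypersurface transversal to the bicharacteristics. So the pair is good. Repeated doubling of $\delta$ proves the assertion for $E$.

Off the diagonal, $E^\pm$ is locally equal to $0$ or $\mp E$. Near the diagonal, trivialise $B$ and let $Q$ be a scalar differential operator with principal symbol $q$. Write $\theta=\theta(t-t')$ for the Heaviside function. For each $l\ge0$, the kernel
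\begin{equation}\label{eq:theta}
D_l=Q^lE^++\theta\,Q^lE
\end{equation}
is supported on the diagonal and maps test sections to smooth sections. It is therefore a differential operator. Taking $l=0$, the wavefront set of $E^+$ over the diagonal consists of sums of elements of $\WF(E)$ and conormals to the diagonal, so it lies in $\WF(\id)$.

Since $q$ vanishes on $\Rc$, each factor $Q$ raises the order of $E$ by at most $r-1$. By its oscillatory integral representation, $Q^lE$ is locally a bounded function of $(t,t')$ with values in $H^{-l(r-1)-C}(\Sigma\times\Sigma)$, where $C\ge0$ is independent of $l$. Thus $\theta\,Q^lE\in H^{-l(r-1)-C}$. At $(x,k;x,-k)$ with $k\notin\Cc$, the operator $Q^l$ is elliptic of order $lr$, and \eqref{eq:theta} gives
\[
E^+-Q^{-l}D_l\in H^{l-C}\quad\text{microlocally}.
\]
Hence $E^+$ is microlocally the asymptotic limit of the classical pseudodifferential operators $Q^{-l}D_l$, and is itself classical. The argument for $E^-$ is the same.

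(b) Suppose $(\rho,\rho')\in\WF'(E)$, and let $\rho_s$ be the point over $\Sigma_s$ on their common bicharacteristic. By \eqref{eq:compose} and (a), both $(\rho,\rho_s)$ and $(\rho_s,\rho')$ lie in $\WF'(E)$, for every $s$. Applying this twice shows that $\WF'(E)$ contains every pair of points on the bicharacteristic. So $\WF(E)=\Rc_\Wc$, where $\Wc$ is the closed set of $\rho$ with $(\rho,\rho)\in\WF'(E)$.

Identify $\Cc_j$ locally with $\Omega$. Then $\Wc\cap\Cc_j$ is the support of $e_j$. Indeed, if $e_j$ vanishes near $\rho$, then by Proposition~\ref{prop:FIO} $S_s$ has no singularity at $\rho$, where $s$ is the time of $\rho$. So $\rho\notin\Wc$ by \eqref{eq:compose}. Conversely, if $\rho\notin\Wc$, then $S_s=-E\beta_s$ has no singularity near $\rho$ for any $s$. The symbol $f_j$ in \eqref{eq:FIO} is then rapidly decreasing near $\rho$, and $e_j$ vanishes there. Proposition~\ref{prop:Levi} with $c=-1$ now gives $\Wc=-\Wc$. If $\Wc$ is empty, then $e=0$, whence $U=0$ and $E=0$.

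It remains to show that $\Wc$ is open. Let $\rho$ be a limit of points of $\Cc_j\setminus\Wc$, and write $e_j=\sum_{l\ge-K}h^le_{j,l}$ with $K\ge0$. Every $e_{j,l}$ is flat at $\rho$. Let $\epsilon$ be the supremum of the $|e_{j,l}|$, $l\le K$, on the ball of radius $R$ about $\rho$, so that $\epsilon=O(R^\infty)$. Given $\delta>0$, we have $\epsilon^\delta\le R$ for small $R$. Taylor's formula on sub-balls of radius $\epsilon^\delta$ then bounds the derivatives of order $i$ of these coefficients by $C\epsilon^{1-i\delta}$.

For $l\le K$, the identity $e_j=e_j^3$ expresses $e_{j,l}$ as a finite sum of products of derivatives of three coefficients, whose indices sum to at most $K$. Each index is at least $-K$, so two of them are at most $K$. Taking $\delta$ small gives $\epsilon\le C\epsilon^{3/2}$, and hence $\epsilon=0$ for small $R$. An idempotent of negative order is zero, so $\rho\notin\Wc$. Thus $\Wc$ is open and closed in $\Cc$.

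Off the diagonal, the formula for $\WF(E^\pm)$ follows from that for $\WF(E)$. Over the diagonal we saw that $\WF(E^\pm)\subset\WF(\id)$, and $TE^\pm=\id$ gives the reverse inclusion.

(c) The set $\Rc\cap\WF(\id)$ is closed and nowhere dense in $\WF(E^\pm)$. So the statement follows from (a) and Lemma~\ref{lem:line}, with $\dim X=2n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:light}]
By Lemma~\ref{lem:confined}, $T$ is confined to $\Nc$. The cone $\Nc$ has two components, exchanged by $k\mapsto-k$, so $\Wc=\Nc$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rpt}}

\begin{proof}
Both $T$ and $\dual T$ are elliptic off $\Cc$, so Theorem~\ref{thm:main} applies. At diagonal points with $\rho\notin\Cc$, the operator $E^\pm$ is a microlocal inverse of $T$, with principal symbol $\tilde p/q$. Lemma~\ref{lem:line}(b) gives \eqref{eq:sandwich} there.

Let $Q$ be a scalar operator with principal symbol $q$ and vanishing subprincipal symbol. Global hyperbolicity makes $M$ pseudoconvex for $Q$. By~\cite[Theorem 6.5.3]{DuiHor}, $Q$ has parametrices $G^\pm$ with $\WF(G^\pm)=\Rc^\pm\cup\WF(\id)$, and $G=G^--G^+$ is a Lagrangian distribution of order $\frac12-r$ whose principal symbol vanishes nowhere on $\Rc$.

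Take $\rho\sim\rho'$ and a compact bicharacteristic segment $c$ containing both in its interior. Trivialise $B$ near its projection, and let $\tilde T$ have principal symbol $\tilde p$. Then $T\tilde T$ has principal symbol $q\,\id$ and subprincipal symbol
\[
b=p^\sub\tilde p+p\,\tilde p^\sub+\tfrac1{2\ii}\{p,\tilde p\}.
\]
In a conic neighbourhood $\Gamma$ of $c$, solve $X_qf+\ii bf=0$ with $f=\id$ at time $t'$. Solving the corresponding inhomogeneous equations for the lower order terms gives an elliptic operator $F$ of order zero, with principal symbol $f$, such that $T\tilde TF\equiv FQ$ on $\Gamma$.

The kernel $Y=E^\pm-\tilde TFG^\pm F^{-1}$ obeys $\tilde TTY\equiv0$ on $\Gamma\times\Gamma$, and $\tilde TT$ has principal symbol $q\,\id$. By propagation of singularities~\cite[Theorem 4.2]{Dencker}, $\WF'(Y)$ either contains $c\times\{\rho'\}$ or is disjoint from it. Both terms of $Y$ are smooth on the part of this set where $\pm(t-t')<0$, so it is disjoint. Therefore, near $(\rho,\rho')$,
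\begin{equation}\label{eq:reduction}
AE^\#A'\equiv A\tilde TF\,G^\#F^{-1}A'.
\end{equation}

Both covectors are nonzero, so operators acting on either variable are microlocally pseudodifferential on $M\times M$. The right-hand side of \eqref{eq:reduction} is thus the scalar kernel $G^\#$ acted on by a column of operators, with principal symbol $a(\rho)\tilde p(\rho)f(\rho)a'(\rho')$ at the point in question. The product rule applied to $\tilde pp=p\tilde p=q\,\id$ gives
\[
2\{q,\tilde p\}=\tilde p\{p,\tilde p\}-\{\tilde p,p\}\tilde p .
\]
Together with $\tilde pp=0$ on $\Cc$, this shows that $\tilde pf$ solves \eqref{eq:transport}. Hence $\tilde p(\rho)f(\rho)=\Pi_\rho^{\rho'}$, and Lemma~\ref{lem:line}(a) proves \eqref{eq:sandwich}.

Finally, differentiate $\tilde pp=q\,\id$ in $\tau$ and apply the result to a nonzero $v\in\ker p(\rho)$. This gives $\tilde p(\partial_\tau p)v=(\partial_\tau q)v\ne0$. So $\tilde p$, and with it $\Pi$, vanishes nowhere. Taking $A=A'=\id$ completes the proof.
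\end{proof}

\subsection{An exceptional fibre}\label{sec:example}

The restriction to regular points in Theorem~\ref{thm:main}(c) cannot be removed. On Minkowski spacetime, let $y$ be one spatial coordinate and define
\[
T(u_0,u_1)=(\Box u_0,\;u_1-y^2\partial_tu_0).
\]
This operator and its dual are triangular, and so are Green-hyperbolic. The only nonzero column of $E_T$ is $(v,y^2\partial_tv)$, where $v=E_\Box$. In particular $T$ is confined to $\Nc$. Points of $\Rc$ with $y\ne0$ are regular, and over them the polarisation is spanned by $(0,1)$ in this column.

Now let $\lambda\in\Rc$ have $y=0$, and suppose that $A_0v+A_1y^2\partial_tv\equiv0$ near $\lambda$, with $A_0$ and $A_1$ of order zero. The leading order shows that $\sigma(A_1)$ vanishes on $\Rc$ near $\lambda$. Write
\[
A_1y^2=y^2A_1+2y[A_1,y]+[[A_1,y],y].
\]
Then $A_1y^2\partial_tv$ has at most the order of $v$, and its symbol of that order vanishes at $y=0$. So $\sigma(A_0)(\lambda)=0$ as well. The fibre over $\lambda$ is therefore two-dimensional, although the same line occurs over all nearby regular points.

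\section{The neutral Proca field}\label{sec:Proca}

Here $\Cc=\Nc$, and $m>0$ denotes the mass. On one-forms, let
\[
P=-\delta\dd+m^2,\qquad K=-\delta\dd-\dd\delta+m^2,\qquad R=1-m^{-2}\dd\delta .
\]
The operator $K$ is normally hyperbolic, and its transport $\Pi$ is Levi-Civita parallel transport. One has $E_P^\#=RE_K^\#=E_K^\#R$; see~\cite[section 5]{FewPol}. Since $\dd R=\dd$, $R\delta=\delta$ and $\delta R=m^{-2}\delta K$, it follows that
\begin{equation}\label{eq:Procaids}
\dd E_P=\dd E_K,\qquad E_P\delta=E_K\delta,\qquad \delta E_P=0,
\end{equation}
where in the middle formula $\delta$ acts on two-forms.

\subsection{The polarisation sets of $E_P^\pm$ and $E_P$}

\begin{thm}\label{thm:Proca}
One has $\WF(E_P)=\Rc$ and $\WF(E_P^\pm)=\Rc^\pm\cup\WF(\id)$. Over every point $(x,k;x',-k')$ of these sets, the polarisation set is $\CC\,k\otimes(k')^\sharp$.
\end{thm}
\begin{proof}
The principal symbol of $R$ is a nonzero multiple of $k\otimes k^\sharp$, and $\Pi$ is an isometry taking $k'$ to $k$. Apply Theorem~\ref{thm:rpt} to $K$, with $A=R$ and $A'=\id$.
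\end{proof}

For $E_P$ in four dimensions, this was proved in~\cite{FewPol} by deformation to Minkowski spacetime.

\subsection{A stratified polarisation set}

The line in Theorem~\ref{thm:Proca} does not reveal the transverse modes. Passing to $H^s$ polarisation sets does not help, because by Theorem~\ref{thm:main}(c) they give the same line whenever they are nontrivial. The remedy is to test the kernel in one variable only. For a kernel $u$, a point $\lambda=(x,k;x',-k')$ and $s\in\RR\cup\{\infty\}$, define
\begin{equation}
\Pol^s_\lambda(u)=\bigcap_A\ker\sigma(A)(x,k)\subset B_x .
\end{equation}
The intersection runs over scalar-valued operators $A$ of order zero \emph{on $M$} such that the kernel of $A\circ u$ is in $H^s$ at $\lambda$. These spaces are invariantly defined and increase with $s$.

\begin{thm}\label{thm:strata}
Let $s_0=(3-n)/2$, and let $k^\perp$ be the space of complex covectors annihilated by $k^\sharp$. At every $\lambda=(x,k;x',-k')\in\Rc$,
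\begin{equation}
\Pol_\lambda^s(E_P)=\begin{cases}0,& s<s_0-2,\\ \CC k,& s_0-2\le s<s_0,\\ k^\perp,& s_0\le s\le\infty.\end{cases}
\end{equation}
\end{thm}
\begin{proof}
By \eqref{eq:reduction}, $\lambda$ is regular of order $-\frac32$ for $E_K$, with leading symbol proportional to $\Pi$. The corresponding Sobolev threshold is $s_0$. Hence $\lambda$ is regular of order $\frac12$ for $E_P$, with leading symbol proportional to $k\otimes(k')^\sharp$ and threshold $s_0-2$. This settles the case $s<s_0-2$, and shows that $k\in\Pol^s_\lambda(E_P)$ for all other $s$.

Let $s<s_0$, and take $A=A_1\dd$ with $A_1$ of order $-1$. By \eqref{eq:Procaids}, $AE_P=A_1\dd E_K$ is in $H^s$. The symbols of these operators have common kernel $\{v:k\wedge v=0\}=\CC k$, which proves the second case.

Since $\delta E_P=0$, we have $\Pol^s_\lambda(E_P)\subset k^\perp$ for every $s$. Conversely, suppose that $AE_P$ is in $H^{s_0}$ at $\lambda$. Then $AE_K\delta=AE_P\delta$ is in $H^{s_0-1}$ at $\lambda$. This kernel has order $-\frac12$, so its principal symbol must vanish there. The symbol of $\delta$ maps two-forms onto $(k')^\perp$, and $\Pi$ maps $(k')^\perp$ onto $k^\perp$. Thus $\sigma(A)(x,k)$ annihilates $k^\perp$.
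\end{proof}

In four dimensions the strata have dimensions $1$ and $3$. The longitudinal mode appears at $s=-\frac52$, and the two transverse modes appear at $s=-\frac12$. The last stratum is exactly the space of polarisations allowed by the constraint $\delta u=0$. This answers the question in~\cite{FewPol} affirmatively, on every globally hyperbolic spacetime.

\section{Conclusion}\label{sec:conclusion}

For a Green-hyperbolic operator, confinement of singularities to a simple cone is equivalent to the advanced-minus-retarded operator being a classical Fourier integral operator along that cone. This determines the wavefront sets of the Green kernels completely, and their polarisation sets over a dense open subset. For systems of real principal type and for the Proca operator, the polarisation sets are known at every point.

Two questions are left open. We give no general formula for the fibres over points that are not regular, and section~\ref{sec:example} shows that such a formula must involve more than the limits of the neighbouring lines. We have also not treated cones whose sheets meet, as in conical refraction, where singularities need not follow single bicharacteristics.

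\appendix
\section{Approximation by Laurent polynomials}\label{appx}

\begin{lemma}\label{lem:Laurent}
Let $f$ be a bounded function on $(0,1]$. Suppose that for each $L$ there is $C_L$ with the following property: for every integer $\nu\ge2$, some Laurent polynomial $p_\nu$ with exponents in $[-C_L\nu,C_L\nu]$ satisfies $|f-p_\nu|\le C_L\nu^{-L}$ on $[\nu^{-36},\nu^{-16}]$. Then $f(h)\sim\sum_{l\ge0}c_lh^l$ as $h\to0$. The coefficients and remainders are bounded in terms of $\sup|f|$ and the $C_L$.
\end{lemma}
\begin{proof}
We begin with a form of the Bernstein--Walsh inequality. Let $p$ have exponents in $[-D,D]$, let $0<a\le b/2$, and let $g_0$ and $g_\infty$ be the Green functions of the complement of $[a,b]$ in the Riemann sphere, with poles at $0$ and $\infty$. The maximum principle gives
\[
|p(h)|\le\ee^{D(g_0(h)+g_\infty(h))}\sup_{[a,b]}|p|,\qquad h\in\CC\setminus\{0\}.
\]
One has $g_\infty(h)=\log|w+\sqrt{w^2-1}|$ with $w=(2h-a-b)/(b-a)$, and $g_0$ is obtained by inversion. For $a\le|h|\le b$ it follows that $g_\infty\le C\sqrt{|h|/b}$ and $g_0\le C\sqrt{a/|h|}$. Take $[a,b]=[\nu^{-35},\nu^{-17}]$ and $D=O(\nu)$. Then $|p|\le C\sup_{[a,b]}|p|$ on the annulus $\nu^{-33}\le|h|\le\nu^{-19}$.

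Fix $L\ge1$, and let $\nu\ge2^{16}$ run through powers of $2$. On $[a,b]$, the polynomial $p_\nu$ is bounded and $p_{2\nu}-p_\nu=O(\nu^{-L})$. Writing $p_\nu=\sum_lc_l(\nu)h^l$, Cauchy's estimates on the annulus give
\[
|c_l(\nu)|\le C\min(\nu^{19l},\nu^{33l}),\qquad
|c_l(2\nu)-c_l(\nu)|\le C\nu^{-L}\min(\nu^{19l},\nu^{33l}).
\]
For $l<0$ we have $c_l(\nu)\to0$, and summing the differences gives $|c_l(\nu)|\le C\nu^{-L+33l}$. For $0\le l\le L/38$, the sequence $c_l(\nu)$ has a limit $c_l$, with $|c_l(\nu)-c_l|\le C\nu^{-L+19l}$. Given small $h$, choose $\nu$ with $(2\nu)^{-26}\le h\le\nu^{-26}$. Then
\[
\Bigl|f(h)-\sum_{0\le l\le L/38}c_lh^l\Bigr|\le C\nu^{-L}+C\sum_{l>L/38}\nu^{-7l}\le Ch^{L/150}.
\]
As $L$ is arbitrary and asymptotic coefficients are unique, the lemma follows.
\end{proof}

\end{document}
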